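\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vD}{\mathrm{D}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{The speed of one-bubble blow-up for the energy critical wave equation: a proof without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a radial solution of the focusing energy-critical wave equation in dimension $N\in\{3,4,5\}$ blow up at time $T_+$
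by concentrating a ground state at scale $\lambda(t)$.
Jendrej showed that a regular asymptotic profile forces $\lambda(t)\le C(T_+-t)^{4/(6-N)}$ (along a sequence of times if $N=3$),
and that such a profile is never negative at the origin.
We give a short proof of both results.
The sharp Sobolev inequality and one localized virial identity replace the spectral theory of the linearized operator and the modulation analysis.
For $N=3$ the bound is obtained at all times close to $T_+$, and we improve it to $C(T_+-t)^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Fix $N\in\{3,4,5\}$ and put
\[
p:=\frac{N+2}{N-2},\qquad \theta:=\frac{N-2}{2},\qquad f(u):=|u|^{p-1}u,\qquad F(u):=\frac{|u|^{p+1}}{p+1}.
\]
Thus $p>2$ and $\theta<2$. We study the equation
\begin{equation}\label{eq:nlw}
\partial_t^2u=\Delta u+f(u),\qquad x\in\bR^N.\tag{NLW}
\end{equation}
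Its phase space is $\cE:=\dot H^1\times L^2$, and the energy of $\bs u=(u,\dot u)\in\cE$ is
\[
E(\bs u):=\frac12\|\bs u\|_\cE^2-\int F(u)\ud x,\qquad \vD E(\bs u)=(-\Delta u-f(u),\dot u).
\]
Solutions are those of the usual Cauchy theory \cite{GSV,ShSt,KeMe}: on their interval of existence $I$ they satisfy
$\bs u=(u,\partial_tu)\in C(I;\cE)$ and $u\in L^p_{\rm loc}(I;L^{2p})$.

For $\lambda>0$ write $u_\lambda(x):=\lambda^{-\theta}u(x/\lambda)$. The \emph{ground states} are the stationary solutions $\bs W_\lambda:=(W_\lambda,0)$, where
\[
W(x):=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\theta}.
\]
By the theorem of Aubin \cite{Au} and Talenti \cite{Ta}, $W$ is an optimizer of the Sobolev inequality:
\begin{equation}\label{eq:sobolev}
\frac{\|\nabla w\|_{L^2}}{\|w\|_{L^{p+1}}}\ge\frac{\|\nabla W\|_{L^2}}{\|W\|_{L^{p+1}}}\qquad\text{for all }w\in\dot H^1\setminus\{0\}.
\end{equation}

We are interested in solutions for which there are a function $\lambda(t)>0$ and an \emph{asymptotic profile} $\bs u_0^*=(u_0^*,\dot u_0^*)\in\cE$ such that
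\begin{equation}\label{eq:bubble}
\lim_{t\to T_+}\|\bs u(t)-\bs W_{\lambda(t)}-\bs u_0^*\|_\cE=0,\qquad \lim_{t\to T_+}\lambda(t)=0,\qquad T_+<+\infty.
\end{equation}
According to \cite{DKM1,DKM2,CKLS}, this describes every radial type II blow-up that stays near the ground states.
Examples were built by Krieger, Schlag and Tataru \cite{KST} for $N=3$, by Hillairet and Rapha\"el \cite{HiRa} for $N=4$, and by Jendrej \cite{J5} for $N=5$;
see also \cite{Sa}.

\subsection{Statement of the results}
The two theorems below are, up to the small improvements listed in the remarks, the two theorems of Jendrej \cite{J}.
Our contribution is their proof, which uses no result of that paper.

\begin{mainthm}\label{thm:speed}
Let $N\in\{3,4,5\}$, $s>\frac{N-2}{2}$, $s\ge1$, and let $\bs u_0^*\in H^{s+1}\times H^s$ be radial.
Every radial solution of \eqref{eq:nlw} with the property \eqref{eq:bubble} satisfies
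\[
\limsup_{t\to T_+}\frac{\lambda(t)}{(T_+-t)^{\frac{4}{6-N}}}\le C_0|u_0^*(0)|^{\frac{2}{6-N}},
\]
where $C_0$ depends only on $N$. In particular, $\lambda(t)\le C(T_+-t)^{\frac4{6-N}}$ for all $t$ close to $T_+$, with $C$ depending only on $\bs u_0^*$.
\end{mainthm}

\begin{remark}
For $N=3$ and this range of $s$, the bound is stated in \cite{J} along a sequence $t_n\to T_+$.
The constant there involves a local $L^\infty$ norm of the evolution of $\bs u_0^*$ in place of $|u_0^*(0)|$.
\end{remark}

\begin{remark}
The solutions of \cite{J5} show that the exponent is sharp for $N=5$.
For $N=3$ it can be raised from $\frac43$ to $2$; we prove this in Remark~\ref{rem:N3}.
\end{remark}

\begin{mainthm}\label{thm:sign}
Let $N\in\{3,4,5\}$, $s\ge\frac{N-1}{2}$, and let $\bs u_0^*\in H^{s+1}\times H^s$ be radial, with $u_0^*(0)<0$.
Then no radial solution of \eqref{eq:nlw} has the property \eqref{eq:bubble}.
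\end{mainthm}

\begin{remark}
The hypothesis in \cite{J} is $\bs u_0^*\in H^3\times H^2$, which is the case $s=2$.
\end{remark}

\subsection{Related results}
The proof in \cite{J} expands the energy around a truncated bubble whose scale is fixed by an orthogonality condition.
It then needs the coercivity of the linearized operator, a modulation equation, and differential inequalities for the stable and unstable modes.
For equivariant wave maps, the link between the profile and the blow-up speed was studied, again by modulation,
by Jendrej, Lawrie and Rodriguez \cite{JLR} and by Jendrej, Yin and Zhao \cite{JYZ}.

We keep the guiding idea of \cite{J}: the energy available to move the bubble is its interaction with the profile, which has size $\lambda^\theta$.
The second identity in \eqref{eq:energy} is a variant of the approximate conservation law used there.
What we change is the way this energy is shown to control the motion.

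The sign of the functional $K$ defined below has been used to make a virial quantity monotone since Payne and Sattinger \cite{PaSa}, and for \eqref{eq:nlw} by Kenig and Merle \cite{KeMe}.
The idea of controlling an excursion away from the ground states by the values of a localized virial at its two ends comes from Duyckaerts and Merle \cite{DM}
and from the one-pass theorems of Nakanishi and Schlag \cite{NaSc} and of Krieger, Nakanishi and Schlag \cite{KNS}.
Those arguments also use the linearized operator. Here we measure the distance to equilibrium by the size of $\vD E$, and for this quantity \eqref{eq:sobolev} suffices.
The resulting estimate \eqref{eq:coer} is an elementary substitute for the stability inequality of Bianchi and Egnell \cite{BiEg}.

\subsection{Outline of the proof}
Reverse time, so that blow-up occurs as $t\downarrow0$, and let $\bs w$ be the difference between $\bs u$ and the solution issued from the profile. Set
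\[
d:=\|\vD E(\bs w)\|_{\dot H^{-1}\times L^2},\qquad M(t):=\int_0^td(\tau)\ud\tau,\qquad K:=\|\nabla w\|_{L^2}^2-\|w\|_{L^{p+1}}^{p+1}.
\]

\smallskip\noindent\emph{Step 1.} Since $w(t)$ tends weakly to $0$ and $\|\partial_tw\|_{L^2}\le d$, we have $\lambda\lesssim\|w\|_{L^2}\le M$.
No equation for $\lambda$ is needed.

\smallskip\noindent\emph{Step 2.} The energy identity for $\bs w$ gives $E(\bs w)-E(\bs W)=O(M^\theta)$, up to a harmless term when $N=3$.

\smallskip\noindent\emph{Step 3.} The Sobolev inequality gives $d^2\lesssim E(\bs w)-E(\bs W)+K^2$.
Without the term $K^2$ we would have $(M')^2=O(M^\theta)$, that is $M=O(t^{4/(6-N)})$.

\smallskip\noindent\emph{Step 4.} On a time interval where $K^2$ is the dominant term, the pairing of $\partial_tw$ with a \emph{fixed} test function close to the bubble is monotone.
It follows that $\bs w$ hardly moves during such an interval, so that $K^2$ can indeed be ignored.
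This is Proposition~\ref{prop:main}, from which both theorems are deduced.

\subsection{Notation}
The bracket $\la\cdot,\cdot\ra$ is the distributional pairing in $x$, and $y_\pm:=\max(\pm y,0)$.
Constants implied by $\lesssim$ depend only on $N$.
Constants implied by $O(\cdot)$ may also depend on $\bs u_0^*$ and on the auxiliary parameters $\eta$, $b$.
The symbol $o(\cdot)$ refers to $t\to0$, and the threshold in the phrase ``for small $t$'' may depend on all the data.
We will use the following consequences of H\"older's inequality, the second one for radial $h\in\dot H^1$:
\begin{equation}\label{eq:holder}
\int|h|^p\ud x\le\|h\|_{L^2}^{\theta}\|h\|_{L^{p+1}}^{p-\theta},\qquad\quad |h(x)|\lesssim|x|^{-\theta}\|\nabla h\|_{L^2}.
\end{equation}

\section{The proofs}

\subsection{Properties of the energy near the ground states}
For $\bs w=(w,\dot w)\in\cE$ define
\[
d(\bs w):=\|\vD E(\bs w)\|_{\dot H^{-1}\times L^2},\qquad K(w):=-\la\Delta w+f(w),w\ra,\qquad P(w):=\int|w|^p\ud x.
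\]
The functionals $E$, $d$ and $K$ are invariant under the scaling that preserves $\|\cdot\|_\cE$, whereas $P(w_\mu)=\mu^\theta P(w)$.
The maps $\vD E$, $d$ and $K$ vanish at $\bs W$. On bounded subsets of $\cE$ they are Lipschitz, and $|K|\lesssim d$.

\begin{lemma}\label{lem:static}
There are $\delta_0,c,C>0$, depending only on $N$, such that if $\mu>0$ and $\bs w,\bs w_1\in\cE$ lie within distance $\delta_0$ of $\bs W_\mu$, then
\begin{gather}
\mu^\theta\lesssim P(w),\label{eq:scale}\\
c\,d(\bs w)^2\le E(\bs w)-E(\bs W)+CK(w)^2,\label{eq:coer}\\
\|\bs w-\bs w_1\|_\cE^2\lesssim\big(E(\bs w)-E(\bs W)\big)_++d(\bs w_1)^2+\mu^{-2}\|w-w_1\|_{L^2}^2.\label{eq:upgrade}
\end{gather}
\end{lemma}

\begin{proof}
By scaling we take $\mu=1$. Then \eqref{eq:scale} holds because $w$ is close to $W$ in $L^p(|x|\le1)$.

Let $j(\beta):=E(\beta w,0)$ for $\beta>0$. Its maximum is attained at the point $\beta_0$ given by
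$\beta_0^{p-1}=\|\nabla w\|_{L^2}^2/\|w\|_{L^{p+1}}^{p+1}$, which is close to $1$. By \eqref{eq:sobolev},
\[
j(\beta_0)=\frac1N\bigg(\frac{\|\nabla w\|_{L^2}}{\|w\|_{L^{p+1}}}\bigg)^N\ge\frac1N\bigg(\frac{\|\nabla W\|_{L^2}}{\|W\|_{L^{p+1}}}\bigg)^N=E(\bs W).
\]
We have $j'(1)=K(w)$, and between $1$ and $\beta_0$ the function $j''$ is close to $(1-p)\|\nabla W\|_{L^2}^2<0$.
Taylor's formula gives $j(\beta_0)-j(1)\lesssim K(w)^2$. Thus, in a neighbourhood of $\bs W$,
\begin{equation}\label{eq:nehari}
E(\bs W)\le E(\bs w)+C'K(w)^2.
\end{equation}
Let $\bs h\in\cE$ be the gradient of $E$ at $\bs w$, so that $\|\bs h\|_\cE=d(\bs w)\lesssim\delta_0$ and $\la\vD E(\bs w),\bs h\ra=d(\bs w)^2$.
For $\delta_0$ small and $0<\sigma\le1$ we may apply \eqref{eq:nehari} to $\bs w-\sigma\bs h$. As $\vD E$ and $K$ are Lipschitz, this yields
\[
E(\bs W)\le E(\bs w)-\sigma d(\bs w)^2+C''\sigma^2d(\bs w)^2+2C'K(w)^2.
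\]
Fixing a small $\sigma$ proves \eqref{eq:coer}.

Finally, let $\bs z=(z,\dot z):=\bs w-\bs w_1$. Then
\[
\frac12\|\bs z\|_\cE^2=E(\bs w)-E(\bs w_1)-\la\vD E(\bs w_1),\bs z\ra+\int\big(F(w)-F(w_1)-f(w_1)z\big)\ud x.
\]
Since $0<W\le1$, the integrand is $\lesssim(1+|w-W|^{p-1}+|w_1-W|^{p-1})z^2$.
The integral is therefore $\lesssim\|z\|_{L^2}^2+\delta_0^{p-1}\|\bs z\|_\cE^2$.
Moreover $|\la\vD E(\bs w_1),\bs z\ra|\le d(\bs w_1)\|\bs z\|_\cE$, and $E(\bs W)-E(\bs w_1)\lesssim d(\bs w_1)^2$ by \eqref{eq:nehari}.
For small $\delta_0$ we obtain \eqref{eq:upgrade}.
\end{proof}

\subsection{Energy estimates}
From now on $\bs u$ satisfies the hypotheses of Theorem~\ref{thm:speed}; these follow from \eqref{eq:bubble} and the hypotheses of Theorem~\ref{thm:sign}.
We may assume that $s\le2$. We replace $t$ by $T_+-t$, which changes the sign of $\dot u_0^*$ and moves the blow-up to $t\downarrow0$.

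Proposition~\ref{prop:cauchy} provides a radial solution $\bs v\in C([0,t_0];H^{s+1}\times H^s)$ of \eqref{eq:nlw} with $\bs v(0)=\bs u_0^*$.
As $s+1>\frac N2$, the function $v$ is bounded and continuous. Set $a:=u_0^*(0)=v(0,0)$ and $\bs w:=\bs u-\bs v$. Then
\begin{equation}\label{eq:w}
\partial_t^2w=\Delta w+f(w)+R,\qquad \|\bs w(t)-\bs W_{\lambda(t)}\|_\cE\to0\quad\text{as }t\to0,
\end{equation}
where $R$ is one of the three interaction terms
\begin{align*}
G&:=F(v+w)-F(v)-F(w)-f(v)w,\\
R&:=\partial_wG=f(v+w)-f(v)-f(w),\\
Q&:=\partial_vG=f(v+w)-f(v)-f'(v)w.
\end{align*}
We write $d(t)$, $K(t)$, $P(t)$ for the values of $d$, $K$, $P$ at $\bs w(t)$.
The functions $d$ and $K$ are continuous and tend to $0$ as $t\to0$. Let
\[
M(t):=\int_0^td(\tau)\ud\tau .
\]
Since $\lambda(t)\to0$, we have $w(t)\to0$ in the sense of distributions, so $w(t)=\int_0^t\partial_tw(\tau)\ud\tau$.
Hence $w$ is continuous with values in $L^2$, and by \eqref{eq:holder} the function $P$ is continuous. For small $t$,
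\begin{equation}\label{eq:PM}
\|w(t)\|_{L^2}\le M(t),\qquad P(t)\lesssim M(t)^\theta.
\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $\eta>0$. For small $t$ and all $x\neq0$,
\[
|R-af'(w)|\le\eta|w|^{p-1}+O(|w|),\qquad |G-af(w)|\le\eta|w|^p+O(w^2),\qquad Q=O(|w|^p+w^2).
\]
\end{lemma}

\begin{proof}
Recall that $v$ is bounded and $f\in C^2$. The bound on $Q$ is Taylor's formula.
The same formula shows that $R/f'(w)-v$ and $G/f(w)-v$ tend to $0$ as $|w|\to\infty$, uniformly for bounded $v$.
By \eqref{eq:holder}, $|w(t,x)|\ge L$ implies $|x|\lesssim L^{-1/\theta}$, so that $v(t,x)$ is close to $a$ if $L$ is large and $t$ is small.
For a suitable $L$, the first two bounds thus hold on $\{|w|\ge L\}$ without the $O$ terms.
On $\{|w|<L\}$, both $R$ and $f'(w)$ are $O(|w|)$, and both $G$ and $f(w)$ are $O(w^2)$.
\end{proof}

In particular $f(w)$, $R$ and $Q$ belong to $L^1_{\rm loc}((0,t_0];L^2)$ after decreasing $t_0$.
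The energy identity for the linear wave equation and the chain rule then give
\begin{equation}\label{eq:energy}
\ddt E(\bs w)=\la R,\partial_tw\ra,\qquad \ddt\Big(E(\bs w)-\int G\ud x\Big)=-\la Q,\partial_tv\ra.
\end{equation}
As $t\to0$, we have $E(\bs w)\to E(\bs W)$ and $\int G\ud x=O(P+M^2)\to0$.

\begin{lemma}\label{lem:energy}
Let $b>|a|$ and define $\ell(t)>0$ by $\ell(t)^{2-\theta}=bt^2$. For small $t$,
\[
E(\bs w(t))-E(\bs W)\lesssim b\,\big(M(t)+\ell(t)\big)^\theta.
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:pointwise} with $\eta=b-|a|$.

Let $N\in\{4,5\}$. Then $\||w|^{p-1}\|_{L^2}\lesssim M^{\theta-1}$. Indeed, for $N=4$ this says that $w$ is bounded in $L^4$, and for $N=5$ it follows from
$\int|w|^{8/3}\ud x\le\|w\|_{L^2}\|w\|_{L^{10/3}}^{5/3}$.
Hence $\|R\|_{L^2}\lesssim bM^{\theta-1}+O(M)\lesssim bM^{\theta-1}$ for small $t$.
The first identity in \eqref{eq:energy} gives $|\ddt E(\bs w)|\lesssim bM^{\theta-1}M'$, and we integrate from $0$.

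Let $N=3$. Since $\partial_tv$ and $w$ are bounded in $H^1\subset L^4\cap L^6$, we have $\la Q,\partial_tv\ra=O(1)$.
The second identity in \eqref{eq:energy} gives
\begin{equation}\label{eq:energy3}
E(\bs w(t))-E(\bs W)\le bP(t)+O\big(M(t)^2+t\big).
\end{equation}
We conclude by \eqref{eq:PM}, because $M^2=o(M^{1/2})$ and $t=o(\ell^{1/2})$.
\end{proof}

\subsection{The virial argument}
In this subsection $\kappa:(0,t_0]\to(0,\infty)$ is any continuous nondecreasing function such that, for small $t$,
\begin{equation}\label{eq:kappa}
E(\bs w(t))-E(\bs W)\le\kappa(t)^2,\qquad P(t)=o(\kappa(t)),\qquad \kappa(t)=o(1).
\end{equation}
By \eqref{eq:coer}, for small $t$ we have
\begin{equation}\label{eq:dK}
d(t)\lesssim\kappa(t)+|K(t)|.
\end{equation}

\begin{lemma}\label{lem:excursion}
Let $0<t_1\le t_2$ with $t_2$ small, and suppose that $|K|\ge\kappa$ on $[t_1,t_2]$. Then
\[
\|\bs w(t)-\bs w(t_2)\|_\cE\lesssim\kappa(t_2)+d(t_1)+d(t_2)\qquad\text{for all }t\in[t_1,t_2].
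\]
\end{lemma}

\begin{proof}
By \eqref{eq:dK}, $d\le C_1|K|$ on $[t_1,t_2]$, where $C_1$ depends only on $N$.
Let $\delta:=\min(\delta_0,\frac1{8C_1})$ and fix $\phi\in C_c^\infty(\bR^N)$, depending only on $N$, with $\|\phi-W\|_{\dot H^1}\le\delta$.
Put $\mu:=\lambda(t_2)$. As $t_2$ is small, $\|\bs w(t_2)-\bs W_\mu\|_\cE\le\delta/2$.
Let $t_*\in[t_1,t_2]$ be minimal such that $\|\bs w-\bs W_\mu\|_\cE\le\delta$ on $[t_*,t_2]$.

On $[t_*,t_2]$ consider the $C^1$ function $X(t):=\la\partial_tw(t),\phi_\mu\ra$. From \eqref{eq:w},
\[
X'+K=\la\Delta w+f(w),\phi_\mu-w\ra+\la R,\phi_\mu\ra.
\]
The first term on the right has modulus at most $2\delta d\le\frac14|K|$.
For the second we use $R=O(|w|^{p-1}+|w|)$, H\"older's inequality, \eqref{eq:scale} and \eqref{eq:kappa}:
\[
\la R,\phi_\mu\ra=O\Big(\|\phi_\mu\|_{L^{\frac N{N-2}}}+\|\phi_\mu\|_{L^{\frac{2N}{N+2}}}\Big)=O(\mu^\theta+\mu^2)=O(P(t))=o(\kappa(t)).
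\]
Its modulus is thus also at most $\frac14|K|$ when $t_2$ is small.
Therefore $|X'|\ge\frac12|K|>0$, and $X$ is monotone. Since $\|\phi_\mu\|_{L^2}\lesssim\mu$, we get for $t\in[t_*,t_2]$
\[
\|w(t)-w(t_2)\|_{L^2}\le\int_{t_*}^{t_2}d(\tau)\ud\tau\lesssim|X(t_2)-X(t_*)|\lesssim\mu\big(d(t_*)+d(t_2)\big).
\]
Now \eqref{eq:upgrade}, with $\bs w_1=\bs w(t_2)$, gives
\[
\|\bs w(t)-\bs w(t_2)\|_\cE\lesssim\kappa(t_2)+d(t_*)+d(t_2)\qquad\text{for }t\in[t_*,t_2].
\]
The right-hand side tends to $0$ with $t_2$, uniformly in $t_*$.
Hence $\|\bs w(t_*)-\bs W_\mu\|_\cE<\delta$, and the minimality of $t_*$ forces $t_*=t_1$.
\end{proof}

\begin{proposition}\label{prop:main}
For every small $t$ there exists $t'\in(0,t]$ such that
\[
\lambda(t)^\theta\lesssim P(t')\qquad\text{and}\qquad\sup_{0<\tau\le t'}d(\tau)\lesssim\kappa(t').
\]
\end{proposition}

\begin{proof}
Let $t'\in[0,t]$ be minimal such that $|K|>\kappa$ on $(t',t]$.
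By Lemma~\ref{lem:excursion} and \eqref{eq:w}, $\bs w(\tau)$ lies within distance $\delta_0$ of $\bs W_{\lambda(t)}$ for all $\tau\in(t',t]\cup\{t\}$.
For these $\tau$, \eqref{eq:scale} gives $\lambda(t)^\theta\lesssim P(\tau)$.
Since $P(\tau)\to0$ as $\tau\to0$, we must have $t'>0$.
By continuity, $\lambda(t)^\theta\lesssim P(t')$ and $|K(t')|\le\kappa_0:=\kappa(t')$.

Let $\tau\in(0,t']$. If $|K(\tau)|\le\kappa_0$, then $d(\tau)\lesssim\kappa_0$ by \eqref{eq:dK}.
Otherwise, since $K\to0$ at $0$, there are $0<t_1<\tau<t_2\le t'$ such that $|K|\ge\kappa_0\ge\kappa$ on $[t_1,t_2]$ and $|K(t_1)|=|K(t_2)|=\kappa_0$.
The first case gives $d(t_1)+d(t_2)\lesssim\kappa_0$, so by Lemma~\ref{lem:excursion}
\[
d(\tau)\lesssim d(t_2)+\|\bs w(\tau)-\bs w(t_2)\|_\cE\lesssim\kappa_0.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $b>|a|$. By Lemma~\ref{lem:energy} and \eqref{eq:PM}, condition \eqref{eq:kappa} holds for $\kappa^2:=C_2b(M+\ell)^\theta$, with $C_2$ depending only on $N$.
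Given a small $t$, take $t'$ from Proposition~\ref{prop:main}. Then
\[
M(t')^2\lesssim(t')^2\kappa(t')^2\lesssim\ell(t')^{2-\theta}\big(M(t')+\ell(t')\big)^\theta.
\]
As $\theta<2$, this implies $M(t')\lesssim\ell(t')$. Since $\lambda(t)^\theta\lesssim P(t')\lesssim M(t')^\theta$, we arrive at
\[
\lambda(t)\lesssim\ell(t')\le\ell(t)=b^{\frac2{6-N}}t^{\frac4{6-N}}.
\]
It remains to let $t\to0$ and then $b\to|a|$.
\end{proof}

To exploit the sign of $a$ we need to know that $w$ is essentially positive.
Since $W>0$, we have $\|w_-\|_{L^{p+1}}\le\|w-W_{\lambda(t)}\|_{L^{p+1}}\to0$. Hence, for small $t$,
\[
\frac12\|\nabla w_-\|_{L^2}^2\le\|\nabla w_-\|_{L^2}^2-\|w_-\|_{L^{p+1}}^{p+1}=\la\Delta w+f(w),w_-\ra\le d\,\|\nabla w_-\|_{L^2}.
\]
Thus $\|\nabla w_-\|_{L^2}\le2d$, and \eqref{eq:holder} gives
\begin{equation}\label{eq:negative}
\int w_-^p\ud x\lesssim M^\theta d^{\,p-\theta}.
\end{equation}

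\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Suppose that such a solution exists, so that $a<0$. Define $n(t)>0$ by
\[
n(t)^2:=\sup_{0<\tau\le t}\big(d(\tau)^2+P(\tau)\big).
\]
This function is continuous and nondecreasing, and it tends to $0$ as $t\to0$.
We have $M\le tn$, so $M^2$ and the right-hand side of \eqref{eq:negative} are $o(n^2)$.
Writing $f(w)=|w|^p-2w_-^p$ and using Lemma~\ref{lem:pointwise} with $\eta=|a|/2$, we find
\[
\int G\ud x\le-\frac{|a|}2P+o(n^2).
\]
By Proposition~\ref{prop:cauchy}, $\|\partial_tv\|_{L^\infty}$ is integrable in time, so
\[
\int_0^t|\la Q,\partial_tv\ra|\ud\tau=O\Big(n(t)^2\int_0^t\|\partial_tv\|_{L^\infty}\ud\tau\Big)=o(n(t)^2).
\]
The second identity in \eqref{eq:energy} now yields
\begin{equation}\label{eq:signed}
E(\bs w)-E(\bs W)+\frac{|a|}2P\le o(n^2).
\end{equation}
Consequently \eqref{eq:kappa} holds with $\kappa=\varepsilon n$, for any fixed $\varepsilon>0$.
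Proposition~\ref{prop:main} gives arbitrarily small times $t'$ such that $d\lesssim\varepsilon n(t')$ on $(0,t']$.
By \eqref{eq:coer}, $E(\bs W)-E(\bs w)\lesssim d^2$. If $t'$ is small enough, \eqref{eq:signed} therefore shows that $|a|P\lesssim\varepsilon^2n(t')^2$ on $(0,t']$.
Taking the supremum, we get $n(t')^2\lesssim(1+|a|^{-1})\varepsilon^2n(t')^2$, which is false for small $\varepsilon$.
\end{proof}

\begin{remark}\label{rem:N3}
For $N=3$, the hypotheses of Theorem~\ref{thm:speed} imply the stronger bound $\lambda(t)=O(t^2)$.
To see this, let $D(t):=\sup_{(0,t]}d$, so that $\|w\|_{L^2}\le M\le tD$.
Take $\chi\in C_c^\infty(\bR^3;[0,1])$ equal to $1$ on the unit ball, and put $\chi^t(x):=\chi(x/t)$. Then
\[
\int f(w)\chi^t\ud x=\la\Delta w+f(w),\chi^t\ra-\la w,\Delta\chi^t\ra\lesssim t^{1/2}D.
\]
By \eqref{eq:negative}, $\int w_-^5\ud x\lesssim t^{1/2}D$, and by \eqref{eq:holder}, $\int_{|x|>t}|w|^5\ud x\lesssim t^{-3/2}M^2\lesssim t^{1/2}D$.
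Hence $P\lesssim t^{1/2}D$. In view of \eqref{eq:energy3}, we may take for $\kappa^2$ a large multiple of $t^{1/2}D+t$.
Proposition~\ref{prop:main} then gives $D(t')^2=O((t')^{1/2}D(t')+t')$, that is $D(t')=O((t')^{1/2})$.
Thus $\lambda(t)^{1/2}\lesssim P(t')=O(t)$.
\end{remark}

\appendix
\section{Cauchy theory for the regular part}
The first half of the next proof is Kato's device of contracting in a weak norm \cite{Ka}.
The second half is the argument of Klainerman and Machedon \cite{KlMa} for radial waves in dimension $3$, which applies to every $N\ge3$.

\begin{proposition}\label{prop:cauchy}
Let $N\in\{3,4,5\}$, $s>\frac{N-2}2$, $1\le s\le2$, and let $(v_0,v_1)\in H^{s+1}\times H^s$ be radial.
For some $t_0>0$, \eqref{eq:nlw} has a radial solution $\bs v\in C([0,t_0];H^{s+1}\times H^s)$ with $\bs v(0)=(v_0,v_1)$.
If $s\ge\frac{N-1}2$, then $\partial_tv\in L^2([0,t_0];L^\infty)$.
\end{proposition}

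\begin{proof}
We have $H^{s+1}\subset H^2\cap L^\infty\cap W^{1,4}$ and $\nabla^2f(v)=f'(v)\nabla^2v+f''(v)\nabla v\otimes\nabla v$.
So $f$ maps bounded subsets of $H^{s+1}$ to bounded subsets of $H^2\subset H^s$, and on such subsets it is Lipschitz from $L^2$ to $L^2$.
Consider the radial functions $v\in C([0,t_0];L^2)$ with $\sup_t\|v(t)\|_{H^{s+1}}\le B$.
By weak compactness, they form a closed subset of $C([0,t_0];L^2)$.
For $B$ large and then $t_0$ small, the map
\[
v\mapsto\cos(t|\nabla|)v_0+\frac{\sin(t|\nabla|)}{|\nabla|}v_1+\int_0^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}f(v(\tau))\ud\tau
\]
preserves this set and is a contraction on it. Its fixed point has $f(v)\in L^\infty([0,t_0];H^s)$, and the same formula shows that $\bs v\in C([0,t_0];H^{s+1}\times H^s)$.

For the last claim, we differentiate this formula in $t$ and apply Minkowski's inequality. It then suffices to prove, for radial Schwartz functions $h$, that
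\begin{equation}\label{eq:endpoint}
\|e^{it|\nabla|}h\|_{L^2(\bR;L^\infty)}\lesssim\|h\|_{\dot H^{(N-1)/2}}.
\end{equation}
Let $\psi(\sigma):=\int_0^\infty e^{i\sigma\rho}\widehat h(\rho)\rho^{N-1}\ud\rho$. By Plancherel's theorem, $\|\psi\|_{L^2(\bR)}\lesssim\|h\|_{\dot H^{(N-1)/2}}$.
Fourier inversion in polar coordinates gives
\[
\big|e^{it|\nabla|}h(x)\big|\lesssim\int_{\mathbb S^{N-1}}|\psi(t+x\cdot\omega)|\ud\omega\lesssim\int_{-1}^1\big|\psi(t+|x|y)\big|(1-y^2)^{\frac{N-3}2}\ud y\lesssim\mathcal M\psi(t),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^2(\bR)$, \eqref{eq:endpoint} follows.
\end{proof}

\end{document}
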